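\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{{\bf 1}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{ULTRAMETRIC GREEN FUNCTIONS FOR ARBITRARY MEASURES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which ultrametric kernels on an arbitrary $\sigma$-finite
measure space are Green functions of Markov semigroups, and for each of
them we give a formula for the transition density. No topology, local
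finiteness or relation between the kernel and the measure is assumed. For
the exit measure on the boundary of a tree, the formula reduces to the one
of Dellacherie, Mart\'{\i}nez and San Mart\'{\i}n. For countable
ultrametric matrices we give necessary and sufficient conditions to be a
potential matrix and to have an inverse. An inverse, when it exists, is
always the negative of a symmetric $q$-matrix.
\end{abstract}

\section{Introduction and Basic Notation}

\subsection{Introduction}

A symmetric nonnegative kernel $U$ is called ultrametric when
$U(x,y)\ge\min\{U(x,z),U(z,y)\}$ for all $x,y,z$. On a finite set, every
nonsingular kernel of this kind is the potential of a Markov chain
\cite{MMS,DMS96}. Dellacherie, Mart\'{\i}nez and San Mart\'{\i}n
\cite{DMS} proved two infinite versions of this fact. We quote their
results with the numbering of the arXiv version.

\medskip

The first one, \cite[Theorem 6.1]{DMS}, concerns a transient tree matrix
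$U$, extended to the boundary of a locally finite tree. If $\mu$ is the exit
measure of the associated random walk, then
\begin{equation}
\label{old}
p(t,\xi,\eta)=\sum_{n=0}^{|\xi\land\eta|}
\frac{e^{-t/G_n(\xi)}-e^{-t/G_{n+1}(\xi)}}{\mu(C^n(\xi))}
\end{equation}
is a Feller transition density with respect to $\mu$, and its Green
function is $U$. (The notation is recalled in Section \ref{sectree}.) The
proof uses the fact that $\mu$ has constant potential, which makes the
sequence $(G_n)$ predictable.

\medskip

We extend this theorem to all ultrametric kernels and all $\sigma$-finite
measures for which it can hold. Theorem \ref{char} says that $U$ is a Green
function if and only if two conditions are met: the balls
$\{y:U(x,y)>s\}$ determine integrable functions, and some positive
integrable function has a finite potential that tends to infinity on each
ball, in the sense of measure. Theorem \ref{kernel} says that the
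transition density is then
$$
p(t,x,y)=\int_0^{U(x,y)}(q_{x,s}*q_{y,s})(t)\,ds .
$$
Here $q_{x,s}$ is a probability density whose Laplace exponent is the
integral, over the levels above $s$, of the capacities of the balls around
$x$. The formula holds at all points that pass a Wiener test. It is finite
and analytic in $t$ wherever $U$ is finite. On the boundary of a tree we
find exactly when the semigroup is Feller, and we recover (\ref{old}) as
the case in which the $q_{x,s}$ are exponential (Theorem \ref{tree}).

\medskip

The second version, \cite[Theorem 5.1]{DMS}, gives a $q$-matrix $Q$ with
$QU=UQ=-\II$ for a countable ultrametric matrix, under four hypotheses
$(H1)$--$(H4)$. Theorem \ref{inverse} replaces them by a necessary and
sufficient condition, and shows that there is never any other inverse.
Under $(H1)$--$(H3)$ the condition has a probabilistic form (Theorem
\ref{walk}). An example shows that $(H4)$ is not necessary, and also that
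it cannot simply be omitted. The ultrametric matrices that are potentials
of Markov chains are identified in Corollary \ref{potmat}.

\medskip

Let us describe the closest earlier work. Kigami \cite{K10,K13} studied the
boundary process of a general transient walk on a tree, with the harmonic
measure as reference. Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}
constructed isotropic semigroups on ultrametric spaces with compact balls,
and identified them with these boundary processes. In \cite{BGPW} the
measure can be chosen freely, but the Green function is then built from it.
In all these papers, as in \cite{DMS}, kernel and measure are matched so
that the semigroup is diagonal in a Haar basis. There is no such basis in
our setting, which also contains Brownian motion on the half-line.

For a finite measure with bounded potential, the existence of a Markov
resolvent is due to Dellacherie, Mart\'{\i}nez, San Mart\'{\i}n and
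Ta\"{\i}bi \cite{DMST}; see also Hu \cite{Hu}. From these papers we take
the idea of solving a backward equation in the level variable (Lemma
\ref{bounded}). Other cases of existence can be reached by time change
\cite[Section 6.2]{FOT}, or through the speed measure motions on locally
compact metric trees of \cite{ALW}. These constructions give no formula for
the density. For general kernels, Taylor \cite{T} characterized the
potential kernels of resolvents by the complete maximum principle and a
condition on r\'eduites. Our condition $(E)$ is a concrete counterpart of
the latter, modelled on the Evans potentials of classical potential theory.
The resolvent formula (\ref{res}) is a tree version of the usual one for
Krein strings, for which see \cite[Chapter 15]{SSV}. Finally, limits of
finite networks such as those of Section \ref{secmat} were studied for
general resistance metrics by Weihrauch \cite{W}.

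\subsection{Ultrametric Kernels}

Throughout, $(X,{\cal B},m)$ is a $\sigma$-finite measure space with
$m\ne0$, and $U:X\times X\to[0,\infty]$ is a jointly measurable ultrametric
kernel. The spaces $L^p$, the pairing $\langle\,,\rangle$ and the words
``a.e.'' refer to $m$. We write $Uf(x)=\int U(x,y)f(y)\,m(dy)$, and
likewise for other kernels. For $s\ge0$ put
$$
B(x,s)=\{y:U(x,y)>s\},\qquad U_s=(U-s)^+,\qquad
E_sf(x)=\int_{B(x,s)}f\,dm .
$$
A {\it ball} is a set $B(x,s)$ with $s>0$, and $s$ is its {\it level}.

The following facts are immediate from the ultrametric inequality. The sets
$B(x,s)$ and $B(y,s)$ are equal if $U(x,y)>s$ and disjoint otherwise, so two
balls are nested or disjoint. A nonempty $B(x,s)$ contains $x$, and
$B(x,r)\uparrow B(x,s)$ as $r\downarrow s$. If $y$ lies outside a ball $B$,
then $U(\cdot,y)$ is constant on $B$. Whenever the integrals converge
absolutely,
\begin{equation}
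\label{layer}
U_sf=\int_s^\infty E_rf\,dr,\qquad
\langle f,E_rf\rangle=\sum_B\Big(\int_Bf\,dm\Big)^2 ,
\end{equation}
where $B$ runs over the countably many balls of level $r$ and positive
measure. We denote by ${\cal C}$ the countable family of balls of positive
measure and rational level. Every ball of positive measure is contained in
a member of ${\cal C}$.

Let $\ell(x)=\mathop{\rm ess\,sup}U(x,\cdot)$. If $U(x,y)>\ell(x)$, then
$\ell(y)=\ell(x)$. Hence $\min\{U(x,y),\ell(x)\}$ is again a symmetric
ultrametric kernel, and for each $x$ it agrees a.e.\ with $U(x,\cdot)$. So
we may and do assume that
\begin{equation}
\label{norm}
U(x,x)=\ell(x)\quad\hbox{for a.e. }x .
\end{equation}
This is automatic in Sections \ref{sectree} and \ref{secmat}.

\begin{definition}
$U$ is a Green function on $(X,m)$ if there is a strongly continuous
semigroup $(P_t)$ of positive contractions of $L^1$ such that
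$$
\int_0^\infty P_t\varphi\,dt=U\varphi<\infty\quad\hbox{a.e., for every }
\varphi\in L^1_+ .
$$
\end{definition}

We do not require $(P_t)$ to be symmetric. Our two conditions are:
\begin{itemize}
\item[$(S)$] If $\varphi\in L^1$ has integral zero on every ball, then
$\varphi=0$.
\item[$(E)$] There is a strictly positive $f\in L^1$ such that $Uf<\infty$
a.e.\ and $m(B\cap\{Uf\le N\})<\infty$ for every ball $B$ and every
$N<\infty$.
\end{itemize}

\begin{lemma}
\label{proper}
Under $(E)$ there is $g\in L^1_+$ with $g>0$ a.e.\ and $Ug\le1$ everywhere.
Consequently $U\varphi<\infty$ a.e.\ for every $\varphi\in L^1_+$.
\end{lemma}

\begin{proof}
Let $f_n=f\one_{\{Uf\le n\}}$ and $x\in X$. If $f_n(y)>0$, then
$$
n\ge Uf_n(y)\ge\int\min\{U(x,y),U(x,z)\}f_n(z)\,m(dz).
$$
Letting $U(x,y)$ increase to its supremum over $\{f_n>0\}$ gives
$Uf_n(x)\le n$. Take $g=\sum_{n\ge1}2^{-n}f_n/n$. The last assertion
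follows from $\langle g,U\varphi\rangle\le\|\varphi\|_1$.
\end{proof}

A {\it complete Bernstein function} is a function on $(0,\infty)$ of the
form
\begin{equation}
\label{cbf}
F(\lambda)=a+b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+\tau}\,
\rho(d\tau)<\infty,\qquad a,b\ge0,\ \rho\ge0 .
\end{equation}
These functions form a convex cone that is closed under finite pointwise
limits \cite[Corollary 7.6]{SSV}. If $F(0+)=0$, then $e^{-F}$ is the Laplace
transform of a probability on $[0,\infty)$ \cite[Theorem 5.2]{SSV}. Formula
(\ref{cbf}) extends $F$ holomorphically to $\CC\setminus(-\infty,0]$. In
the sector $\Sigma=\{|\arg\lambda|\le3\pi/4\}$ we have
$|\lambda+\tau|\ge(|\lambda|+\tau)/3$, and so
\begin{equation}
\label{sector}
|F(\lambda)|\le3F(|\lambda|),\qquad\lambda\in\Sigma .
\end{equation}

\section{Capacities and the Resolvent}

Everything will be expressed through the following quantities.

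\begin{definition}
For $s\ge0$ and $\lambda>0$, the capacity $c_s(x,\lambda)$ is defined by
$$
\frac1{c_s(x,\lambda)}=\inf_\varphi\Big\{\frac1\lambda
\langle\varphi,\varphi\rangle+\langle\varphi,U_s\varphi\rangle\Big\},
$$
where $\varphi$ runs over the probability densities vanishing outside
$B(x,s)$. It is zero if $m(B(x,s))=0$. We put $c_s(x,0)=0$ and
$$
\psi_s(x,\lambda)=\int_s^\infty c_r(x,\lambda)\,dr,\qquad
h_s(x,\lambda)=e^{-\psi_s(x,\lambda)} .
$$
\end{definition}

Under $(E)$, joint measurability in $(x,s)$ comes out of the two proofs
below. Note that $c_s$ increases with $\lambda$, that $c_s/\lambda$
decreases, and that $c_s(x,\lambda)=c_s(y,\lambda)$ for $s<U(x,y)$.

\subsection{The Bounded Case}

\begin{lemma}
\label{bounded}
Assume that $m$ is finite and $U\one$ is bounded. Then, for $s\ge0$ and
$B=B(x,s)$,
$$
h_s(\cdot,\lambda)=(\II+\lambda U_s)^{-1}\one\ \hbox{ a.e.},\qquad
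c_s(x,\lambda)=\lambda\int_Bh_s\,dm
=\langle\one_B,\lambda(\II+\lambda U_s)^{-1}\one_B\rangle .
$$
Moreover $c_s(x,\lambda)$ is bounded and right continuous in $s$, and
$h_s(\cdot,\lambda)\downarrow0$ a.e.\ on $B$ as $\lambda\uparrow\infty$.
\end{lemma}

\begin{proof}
The operators $U_s$ are bounded and self-adjoint on $L^2$. By
(\ref{layer}) they are positive semidefinite, and $s\mapsto U_s$ is
Lipschitz in norm. Put $H_s=(\II+\lambda U_s)^{-1}\one$ and
$a_s=\lambda E_sH_s$. The function $a_s(x)$ is defined everywhere,
measurable in $x$ and right continuous in $s$. If $U_s(y,z)>0$, then
$\one_B$ and $a_s$ take the same values at $y$ as at $z$. So multiplication
by either of them commutes with $U_s$. In particular
$$
a_s(x)=\langle\one_B,\lambda(\II+\lambda U_s)^{-1}\one_B\rangle
\in[0,\lambda m(B)],\qquad \int_0^\infty a_r\,dr\le\lambda U\one .
$$
As $\varepsilon\downarrow0$ we have, in $L^2$,
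$$
\frac{H_{s+\varepsilon}-H_s}\varepsilon
=(\II+\lambda U_{s+\varepsilon})^{-1}\frac\lambda\varepsilon
\int_s^{s+\varepsilon}E_rH_s\,dr
\longrightarrow(\II+\lambda U_s)^{-1}a_s=a_sH_s .
$$
Thus the continuous map $s\mapsto H_s\exp\int_s^\infty a_r\,dr$ has right
derivative zero in $L^2$. It tends to $\one$ at infinity, because
$\|H_s-\one\|_2\le\lambda\|U_s\one\|_2$. Hence
$H_s=\exp(-\int_s^\infty a_r\,dr)>0$ a.e.

For a probability density $\varphi\in L^2$ carried by $B$, the
Cauchy--Schwarz inequality gives
$1=\langle\varphi,\one_B\rangle^2\le
\langle\varphi,(\lambda^{-1}\II+U_s)\varphi\rangle\,a_s(x)$. Equality holds
when $\varphi$ is proportional to $H_s\one_B$, and this choice is allowed
since $H_s>0$. So $a_s=c_s$ and $H_s=h_s$.

Finally, if $U_s\varphi=0$, then (\ref{layer}) gives $E_r\varphi(x)=0$ for
a.e.\ $r>s$, and so $\int_B\varphi\,dm=0$. Thus $\one_B$ is orthogonal to
$\ker U_s$. By the spectral theorem,
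$h_s\one_B=(\II+\lambda U_s)^{-1}\one_B\to0$ in $L^2$ as
$\lambda\to\infty$.
\end{proof}

\subsection{The General Case}

We approximate $m$ from below. The role of $(E)$ is to prevent a loss of
mass in the limit.

\begin{proposition}
\label{cap}
Assume $(E)$, and let $B=B(x,s)$ be a ball.

\noindent (i) $c_s(x,\lambda)$ is finite, and for $\lambda>\theta\ge0$
\begin{equation}
\label{key}
(\lambda-\theta)\int_Bh_s(z,\lambda)h_s(z,\theta)\,m(dz)
=c_s(x,\lambda)-c_s(x,\theta).
\end{equation}

\noindent (ii) For a.e.\ $z\in B$ we have $h_s(z,0+)=1$ and
$h_s(z,\infty)=0$.

\noindent (iii) If $r\ge0$ and $\psi_r(x,1)<\infty$, then $\psi_r(x,\cdot)$
is a complete Bernstein function, $\psi_r(x,0+)=0$, and
$\psi_r(x,\lambda)=o(\lambda)$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Take $f$ from $(E)$ with $\|f\|_1=1$, and $g$ from Lemma \ref{proper}. Put
$g_n=\min\{1,ng\}$ and $m_n=g_nm$. Lemma \ref{bounded} applies to $m_n$,
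and we mark the corresponding objects with a superscript $n$. For a
probability $\varphi\,m$, replacing $m$ by $m_n$ only changes
$\int\varphi^2dm$ into $\int\varphi^2g_n^{-1}dm$ in the definition of the
capacity. So $c^n_s\le c_s^{n+1}\le c_s$. Restricting $\varphi$ to
$\{g\ge1/n\}$ and normalizing shows that $c^n_s\uparrow c_s$. Therefore
$h_s^n\downarrow h_s$ everywhere.

(i) The measure $\nu_n=\lambda h^n_s\one_B\,m_n$ has mass
$c^n_s(x,\lambda)$, and by Lemma \ref{bounded}
\begin{equation}
\label{eqn}
\int U_s(\cdot,y)\,\nu_n(dy)=(1-h^n_s)\one_B\le1\quad\hbox{a.e.}
\end{equation}
Since $U_sf\ge Uf-s$, for $N>s$ we get
$(N-s)\,\nu_n\{Uf>N\}\le\int U_sf\,d\nu_n\le1$. The set
$K_N=B\cap\{Uf\le N\}$ has finite measure, so dominated convergence yields
\begin{equation}
\label{tight}
\lambda\int_{K_N}h_s\,dm\le c_s(x,\lambda)\le
\lambda\int_{K_N}h_s\,dm+\frac1{N-s}.
\end{equation}
Thus $c_s(x,\lambda)=\lambda\int_Bh_s\,dm<\infty$. By Scheff\'e's lemma,
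$h^n_sg_n\one_B\to h_s\one_B$ in $L^1$. Identity (\ref{key}) holds for
$m_n$ by Lemma \ref{bounded} and the spectral theorem, and this convergence
carries it over to $m$.

(ii) By (\ref{tight}), $c_s(x,0+)=0$. Integrating (\ref{eqn}) against $g$
and letting $n\to\infty$ gives $\int_B(1-h_s)g\,dm\le c_s(x,\lambda)$. This
proves the first limit. The second one follows from $h_s\le h^1_s$ and
Lemma \ref{bounded}.

(iii) Each $c^n_s(x,\cdot)$ is a complete Bernstein function by the
spectral theorem. Using Riemann sums, and then monotone limits, we see that
$\psi_r(x,\cdot)$ is one too. For each $s>0$ we have $c_s(x,0+)=0$, and
$c_s(x,\lambda)/\lambda=\int_Bh_s\,dm\to0$ as $\lambda\to\infty$ by (ii).
Both limits may be integrated in $s$, with $c_s(x,1)$ as dominating
function.
\end{proof}

\subsection{The Resolvent Kernel}

Assume $(E)$ and let $X_1=\{x:\psi_s(x,1)<\infty\hbox{ for all }s>0\}$.
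This set has full measure. Indeed, Proposition \ref{cap} (ii) applies to
each member of ${\cal C}$, and $\psi_s(x,1)=0$ when $B(x,s)$ is null. For
$\lambda\ge0$ define
\begin{equation}
\label{res}
R_\lambda(x,y)=\int_0^{U(x,y)}h_s(x,\lambda)\,h_s(y,\lambda)\,ds,
\qquad\hbox{so that }R_0=U .
\end{equation}

\begin{proposition}
\label{resolvent}
Assume $(E)$. For all $x,y\in X_1$ and $\lambda>\theta\ge0$,
\begin{align}
\label{mass}
&\lambda\int R_\lambda(x,z)\,m(dz)=1-h_0(x,\lambda),\\
\label{reseq}
&R_\theta(x,y)=R_\lambda(x,y)+(\lambda-\theta)
\int R_\lambda(x,z)R_\theta(z,y)\,m(dz).
\end{align}
\end{proposition}

\begin{proof}
Write $h,c$ for the parameter $\lambda$ and $\bar h,\bar c$ for the
parameter $\theta$. By (\ref{key}) with $\theta=0$, the left side of
(\ref{mass}) is $\int_0^\infty h_s(x)c_s(x)\,ds=1-h_0(x)$.

Put $u=U(x,y)$. By Tonelli's theorem the integral in (\ref{reseq}) equals
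$$
\int_0^\infty\!\!\int_0^\infty h_r(x)\,\bar h_s(y)
\Big(\int_{B(x,r)\cap B(y,s)}h_r\,\bar h_s\,dm\Big)dr\,ds .
$$
Let $s<r$. The intersection is $B(x,r)$ if $s<u$, and it is empty
otherwise. On $B(x,r)$ we have
$\bar h_s=\bar h_r\cdot\bar h_s(x)/\bar h_r(x)$. By (\ref{key}), the
contribution of $\{s<r\}$, multiplied by $\lambda-\theta$, is
$$
\int_0^u\bar h_s(x)\bar h_s(y)\int_s^\infty(c_r-\bar c_r)(x)
\frac{h_r(x)}{\bar h_r(x)}\,dr\,ds
=\int_0^u\bar h_s(y)\big(\bar h_s(x)-h_s(x)\big)ds .
$$
In the same way $\{r<s\}$ gives
$$
\int_0^uh_r(x)h_r(y)\int_r^\infty(c_s-\bar c_s)(y)
\frac{\bar h_s(y)}{h_s(y)}\,ds\,dr
=\int_0^uh_r(x)\big(\bar h_r(y)-h_r(y)\big)dr .
$$
The sum of these two nonnegative terms and $R_\lambda(x,y)$ is
$R_\theta(x,y)$.
\end{proof}

\section{Ultrametric Green Functions}

\subsection{The Characterization}

\begin{theorem}
\label{char}
An ultrametric kernel $U$ on a $\sigma$-finite measure space is a Green
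function if and only if $(S)$ and $(E)$ hold. In that case the semigroup is
unique, it is symmetric and sub-Markov, and its resolvent has the kernel
(\ref{res}). Its generator in $L^2$ maps $U\varphi$ to $-\varphi$ whenever
$\varphi$ and $U|\varphi|$ are in $L^2$.
\end{theorem}

\begin{proof}
{\it Sufficiency.} By Proposition \ref{resolvent}, the operators
$\lambda R_\lambda$ are symmetric and sub-Markov, and $(R_\lambda)$
satisfies the resolvent equation. We show that $R_\lambda$ is injective on
$L^2$. If $R_\lambda v=0$, then by (\ref{layer})
$$
0=\langle v,R_\lambda v\rangle=\int_0^\infty
\sum_{B\ {\rm of\ level}\ s}\Big(\int_Bh_sv\,dm\Big)^2ds .
$$
So for a.e.\ $s$ the function $h_sv$ has integral zero on all balls of
level $s$. Fix $B_0\in{\cal C}$, of level $s_0$, and put
$\varphi=h_{s_0}v\one_{B_0}$. This is integrable, because
$h_{s_0}\one_{B_0}\in L^1\cap L^\infty$. On a ball $B\subseteq B_0$ of level
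$s>s_0$, the function $h_{s_0}$ is a constant multiple of $h_s$. Hence
$\int_B\varphi\,dm=0$ for almost all levels $s>s_0$, and then for all
$s\ge s_0$ by right continuity. Any other ball contains $B_0$ or is
disjoint from it. By $(S)$, $\varphi=0$, so $v=0$ a.e.\ on $B_0$. The
complement of $\bigcup{\cal C}$ meets each ball in a null set, so it is null
by $(S)$. Thus $v=0$.

Being self-adjoint and injective, $R_\lambda$ has dense range. So
$(R_\lambda)$ is the resolvent of a strongly continuous symmetric
sub-Markov semigroup on $L^2$, which is also strongly continuous on $L^1$
\cite[Theorem 1.4.1]{D}. By Proposition \ref{cap} (iii),
$R_\lambda\uparrow U$ on $X_1\times X_1$ as $\lambda\downarrow0$. Together
with Lemma \ref{proper}, this shows that $U$ is a Green function. The
assertion on the generator follows from (\ref{reseq}), which gives
\begin{equation}
\label{gen}
U\varphi=R_\lambda(\varphi+\lambda U\varphi)\quad\hbox{a.e., whenever }
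U|\varphi|<\infty\hbox{ a.e.}
\end{equation}

{\it Necessity.} Let $(V_\lambda)$ be the resolvent of a semigroup with
Green function $U$, extended to nonnegative functions by monotone limits.
The resolvent equation gives
\begin{equation}
\label{V}
U\varphi=V_\lambda\varphi+\lambda V_\lambda U\varphi
=V_\lambda\varphi+\lambda UV_\lambda\varphi,\qquad\varphi\in L^1_+ .
\end{equation}
If $\varphi\in L^1$ has integral zero on all balls, then
$U\varphi^+=U\varphi^-$ by (\ref{layer}). So $V_\lambda\varphi=0$ by
(\ref{V}), and $\varphi=0$. This is $(S)$.

To prove $(E)$, fix a strictly positive $g\in L^1$ and put
$\varphi_\lambda=\lambda V_\lambda g$. Then
$U\varphi_\lambda=Ug-V_\lambda g\downarrow0$ a.e.\ as
$\lambda\downarrow0$ along a sequence. Let $B\in{\cal C}$ have level $s$.
On $B$ we have $Ug\ge a:=s\int_Bg\,dm>0$. Also
$U(\varphi_\lambda\one_{X\setminus B})$ equals a constant $b_\lambda$ on
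$B$, and
$$
b_\lambda+s\int_B\varphi_\lambda\,dm\le U\varphi_\lambda\quad\hbox{on }B .
$$
So we can choose $\lambda_k$, $k\ge1$, with $b_{\lambda_k}\le a/4$ and
$\int_B\varphi_{\lambda_k}dm\le2^{-k}$. Then
$U(\varphi_{\lambda_k}\one_B)\ge a/2$ a.e.\ on $B$ outside
$\{V_{\lambda_k}g>a/4\}$, which is a set of finite measure. Therefore
$f_B=\sum_k\varphi_{\lambda_k}\one_B$ satisfies $\|f_B\|_1\le1$ and
$m(B\cap\{Uf_B\le N\})<\infty$ for all $N$. If $B_1,B_2,\dots$ enumerates
${\cal C}$, then $f=g+\sum_j2^{-j}f_{B_j}$ satisfies $(E)$.

{\it Uniqueness.} Let $\varphi\in L^1_+$. Both resolvents satisfy
(\ref{V}), so $v=V_\lambda\varphi-R_\lambda\varphi\in L^1$ solves
$v+\lambda Uv=0$. By (\ref{gen}), $Uv=0$, and hence $v=0$.
\end{proof}

\begin{corollary}
\label{finite}
If all balls have finite measure, then $U$ is a Green function if and only
if $(S)$ holds and $\int_1^\infty m(B(x,s))\,ds<\infty$ for a.e.\ $x$.
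\end{corollary}

\begin{proof}
The integral is $U_1\one(x)$. On a ball $B$ of level $1$ it is at most
$U\one_B$, which is a.e.\ finite for a Green function. Conversely,
$Uf\le\|f\|_1+U_1\one$ for every integrable $f$ with $0<f\le1$.
\end{proof}

\subsection{The Transition Kernel}

We now invert the Laplace transform in (\ref{res}) at individual points.
These points are selected by a Wiener test.

\begin{definition}
A point $x$ is regular if $U(x,x)>0$ and
$$
\psi_s(x,1)<\infty,\qquad\lim_{\lambda\to\infty}\psi_s(x,\lambda)=\infty,
\qquad\hbox{for all }0<s<U(x,x).
$$
The set of regular points is denoted by $X_0$. It is contained in $X_1$.
\end{definition}

\begin{lemma}
\label{invert}
Let $\pi$ be a finite measure on $[0,\infty)$ whose Laplace transform $L$
extends holomorphically to $\CC\setminus(-\infty,0]$. Suppose that
$|L(\lambda)|\le Ae^{3\psi(|\lambda|)}$ on $\Sigma$, where $\psi$ is
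increasing and $\psi(\lambda)=o(\lambda)$. Then on $(0,\infty)$ the measure
$\pi$ has a density that is holomorphic in $\{|\arg t|<\pi/4\}$. On compact
subsets of this sector the density is bounded in terms of $A$ and $\psi$
only.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$ and
$\Phi(\lambda)=\int e^{\lambda t}\chi(t)\,dt$. Fourier inversion gives
$\int\chi\,d\pi=(2\pi i)^{-1}\int_{i\RR}\Phi L\,d\lambda$. There is
$\delta>0$ such that
$|\lambda^2\Phi(\lambda)|\le Ce^{\delta\,{\rm Re}\,\lambda}$ for
${\rm Re}\,\lambda\le0$. So $\lambda^2\Phi L$ is bounded on $i\RR$ and on
$\partial\Sigma$, and it is of exponential type in the two sectors of
opening $\pi/4$ between them. By the Phragm\'en--Lindel\"of theorem it is
bounded in these sectors, and we may move the contour to $\partial\Sigma$.
By Fubini's theorem the density is
$(2\pi i)^{-1}\int_{\partial\Sigma}e^{\lambda t}L(\lambda)\,d\lambda$,
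which has the stated properties.
\end{proof}

\begin{theorem}
\label{kernel}
Let $U$ be an ultrametric Green function on $(X,m)$. Then almost every
point is regular. For $x\in X_0$ and $0<s<U(x,x)$, the function
$h_s(x,\cdot)$ is the Laplace transform of a continuous probability density
$q_{x,s}$ on $(0,\infty)$. The symmetric kernel
\begin{equation}
\label{new}
p(t,x,y)=\int_0^{U(x,y)}(q_{x,s}*q_{y,s})(t)\,ds,\qquad x,y\in X_0,\ t>0,
\end{equation}
has the following properties.

\noindent (i) $\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt=R_\lambda(x,y)$ for
$\lambda\ge0$. In particular
$$
\int_0^\infty p(t,x,y)\,dt=U(x,y)\quad\hbox{for all }x,y\in X_0 .
$$

\noindent (ii) If $U(x,y)<\infty$, then $p(\cdot,x,y)$ is finite and real
analytic.

\noindent (iii) $P_t(x,dy)=p(t,x,y)\,m(dy)$ is a sub-Markov transition
function on $X_0$, and it induces the semigroup of Theorem \ref{char}.

\noindent (iv) If $\psi_0(x,1)=\infty$, then $P_t\one(x)=1$. Otherwise
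$P_t\one(x)=\PP\{\zeta_x>t\}$, where $\zeta_x$ is a finite random variable
with Laplace transform $h_0(x,\cdot)$.

\noindent (v) $P_t(x,B(x,s))\to1$ as $t\downarrow0$, for $0<s<U(x,x)$.
\end{theorem}

\begin{proof}
By $(S)$ and (\ref{norm}), almost every $x$ has $U(x,x)>0$ and
$B(x,s)\in{\cal C}$ for all rational $s\in(0,U(x,x))$. So $X_0$ has full
measure by Proposition \ref{cap} (ii). By Proposition \ref{cap} (iii),
$h_s(x,\cdot)$ is the Laplace transform of a probability. This probability
has no atom at $0$, because $h_s(x,\infty)=0$. By (\ref{sector}) and Lemma
\ref{invert} it has a continuous density. The contour formula shows that
$q_{x,s}(t)$ is jointly measurable. Now (i) follows from Tonelli's theorem.

\medskip

(ii) Let $0<\varepsilon<u=U(x,y)<\infty$, and let $p_\varepsilon(t)$ be the
part of the integral (\ref{new}) over $s\in(\varepsilon,u)$. Each
$q_{x,s}*q_{y,s}$ is continuous, and Lemma \ref{invert} bounds it locally
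in $t$, uniformly in $s>\varepsilon$. So $p_\varepsilon$ is continuous. Its
Laplace transform is
$$
D_\varepsilon(\lambda)\,e^{-\psi_u(x,\lambda)-\psi_u(y,\lambda)},\qquad
D_\varepsilon(\lambda)=\int_\varepsilon^u
\exp\Big(-2\int_s^uc_r(x,\lambda)\,dr\Big)ds .
$$
We claim that $u-\varepsilon-D_\varepsilon$ is a complete Bernstein
function. It suffices to prove this when $m$ is one of the measures $m_n$
in the proof of Proposition \ref{cap}. Add to $X$ a point $o$ of mass zero,
and extend $U_\varepsilon$ by
$$
U_\varepsilon(o,o)=u-\varepsilon,\qquad
U_\varepsilon(o,z)=k(z):=\min\{U_\varepsilon(x,z),u-\varepsilon\}.
$$
This kernel is ultrametric and satisfies $(E)$. Let $R'_\lambda$ be its
resolvent kernel (\ref{res}), so that
$R'_\lambda(o,o)=D_\varepsilon(\lambda)$. Equation (\ref{reseq}) with
$\theta=0$ gives $k=(\II+\lambda U_\varepsilon)R'_\lambda(o,\cdot)$ and
$$
u-\varepsilon-D_\varepsilon(\lambda)
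=\lambda\langle R'_\lambda(o,\cdot),k\rangle
=\langle k,\lambda(\II+\lambda U_\varepsilon)^{-1}k\rangle .
$$
The claim follows from the spectral theorem. By (\ref{sector}),
$|D_\varepsilon|\le4u$ on $\Sigma$. By Lemma \ref{invert}, the functions
$p_\varepsilon$ are holomorphic in $\{|\arg t|<\pi/4\}$ and locally bounded
there, uniformly in $\varepsilon$. They increase to $p(\cdot,x,y)$ on
$(0,\infty)$, so Vitali's theorem gives (ii).

\medskip

(iii), (iv) Fix $x\in X_0$ and put $k_t=p(t,x,\cdot)$. If $U(x,y)=\infty$,
then $R_\lambda(x,y)=\infty$. So (\ref{mass}) and (ii) show that
$t\mapsto k_t(y)$ is continuous for a.e.\ $y$. By (i) and (\ref{mass}),
$\int e^{-\lambda t}\|k_t\|_1dt\le1/\lambda$. Let $(P_t)$ be the semigroup
of Theorem \ref{char}. Equation (\ref{reseq}) says that the $L^1$-valued
functions $P_{t'}k_t$ and $k_{t+t'}$ have the same double Laplace
transform. Hence, for a.e.\ $t$,
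\begin{equation}
\label{entrance}
P_{t'}k_t=k_{t+t'}
\end{equation}
for a.e.\ $t'$. As a function of $t'$, the left side is continuous in $L^1$
and the right side is continuous at a.e.\ point $y$. So the equality holds
for all $t'>0$. Since $t$ can be taken arbitrarily small, (\ref{entrance})
holds for all $t,t'>0$, and $t\mapsto k_t$ is continuous in $L^1$.

The continuous function $\|k_t\|_1$ has Laplace transform
$(1-h_0(x,\lambda))/\lambda$. With Proposition \ref{cap} (iii) this proves
(iv), and in particular $\|k_t\|_1\le1$. For
$\varphi,\varphi'\in L^1\cap L^\infty$, the functions
$\iint p(t,x,y)\varphi'(x)\varphi(y)\,m(dx)m(dy)$ and
$\langle\varphi',P_t\varphi\rangle$ are continuous in $t$ and have the same
Laplace transform. So $p(t,\cdot,\cdot)$ is the kernel of $P_t$. Then
(\ref{entrance}) is the Chapman--Kolmogorov equation from the point $x$.

\medskip

(v) For $y\in B(x,s)$, keep in (\ref{new}) only the levels above $s$, and
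integrate in $y$. The result has Laplace transform
$\lambda^{-1}\int_s^\infty h_r(x)c_r(x)\,dr=(1-h_s(x))/\lambda$. Therefore
$P_t(x,B(x,s))\ge\int_t^\infty q_{x,s}$ for a.e.\ $t$, and so for all $t$
by continuity.
\end{proof}

\begin{remark}
In the representation (\ref{cbf}) of $\psi_s(x,\cdot)$ we have $a=b=0$. So
$q_{x,s}$ is the density of a sum of conditionally independent exponential
variables, whose rates form a Poisson process of intensity $\rho$.
\end{remark}

\noindent{\bf Example.} Let $U(x,y)=\min\{x,y\}$ on $(0,\infty)$, with
Lebesgue measure. Condition $(E)$ holds with $f(y)=(1+y)^{-2}$, since
$Uf(x)=\log(1+x)$. For $s<x$, the number $1/c_s(x,\lambda)$ is the minimum
of $\int_s^\infty(\lambda^{-1}\Phi'^2+\Phi^2)$ under $\Phi(s)=1$. Hence
$c_s(x,\lambda)=\sqrt\lambda$ and $h_s(x,\lambda)=e^{-\sqrt\lambda(x-s)}$.
The $q_{x,s}$ are Brownian first passage densities, and (\ref{new}) is the
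Dirichlet heat kernel of $d^2/dx^2$.

\section{The Process on the Boundary of a Tree}
\label{sectree}

We return to the setting of \cite{DMS}. Let $\partial_\infty$ be the
boundary of an infinite, locally finite rooted tree. For two sites or ends,
$\xi\land\eta$ is their last common ancestor and $|\xi\land\eta|$ is its
distance to the root. Let $0=w_{-1}<w_0<w_1<\cdots$,
$w_\infty=\lim w_n$ and $\Delta_n=w_n-w_{n-1}$. The tree matrix is
$U(\xi,\eta)=w_{|\xi\land\eta|}$. For $w_{n-1}\le s<w_n$, the set
$B(\xi,s)$ is the cylinder
$C^n(\xi)=\{\eta\in\partial_\infty:|\xi\land\eta|\ge n\}$. Given a finite
measure $m$ on $\partial_\infty$, put
$$
G_n(\xi)=\sum_{k\ge n}\Delta_k\,m(C^k(\xi)),\qquad\hbox{so that }
G_0=U\one .
$$

\begin{theorem}
\label{tree}
Let $m\ne0$ be any finite Borel measure on $\partial_\infty$. Then $U$ is a
Green function on $(\partial_\infty,m)$ if and only if $G_0<\infty$ a.e. In
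that case the transition function of Theorem \ref{kernel} has the following
properties.

\noindent (i) From every $\xi\in X_0$, the associated Markov process has a
right continuous version with left limits in $\partial_\infty\cup\{\dag\}$,
where $\dag$ is an isolated cemetery point.

\noindent (ii) The following are equivalent: (a) each $P_t$ maps bounded
Borel functions to continuous functions on $X_0$; (b) each $P_t$ preserves
the bounded continuous functions on $X_0$; (c) $\psi_0(\cdot,1)$ is
continuous on $X_0$. They hold if $G_0$ is finite and continuous on $X_0$.

\noindent (iii) If $G_0$ is a.e.\ equal to a constant $\alpha$, then
$X_0=\{\xi\in\mathop{\rm supp}m:G_0(\xi)=\alpha\}$, the densities
$q_{\xi,s}$ are exponential, and (\ref{new}) is (\ref{old}) with $m$ in
place of $\mu$.
\end{theorem}

\begin{proof}
Condition $(S)$ holds because the cylinders, together with the empty set,
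form a generating $\pi$-system containing $\partial_\infty$. So the first
assertion is Corollary \ref{finite}. We shall use the bound
$c_s(\xi,\lambda)\le\lambda m(B(\xi,s))$, which follows from the definition
and the Cauchy--Schwarz inequality. It shows that $\psi_0$ is finite on
$X_0$ and that $\psi_s(\cdot,1)\le U_s\one$.

(i) Add a site $i$ of the tree to the space, with mass zero. It belongs to
$X_1$. For $\xi\in X_0$ we have $R_\lambda(i,\xi)\downarrow0$ as
$\lambda\uparrow\infty$. By (\ref{reseq}), $U(i,\cdot)$ is then the
increasing limit on $X_0$ of the potentials
$U(\lambda R_\lambda(i,\cdot))$. Hence $P_tU(i,\cdot)\le U(i,\cdot)$ on
$X_0$. Put $U(i,\dag)=0$. If $\Xi$ is the Markov process, each $U(i,\Xi_t)$
is a bounded supermartingale. The countably many functions $U(i,\cdot)$ are
continuous and separate the points of the compact space
$\partial_\infty\cup\{\dag\}$. So, almost surely, $\Xi$ has one-sided limits
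along the rationals at all times. By Theorem \ref{kernel} (v), $\Xi$ is
right continuous in probability. Its right limits therefore form the
required version.

(ii) Clearly (a) implies (b). By (\ref{mass}), (b) implies (c). Assume (c),
let $\xi_k\to\xi$ in $X_0$, and put $u_k=U(\xi_k,\xi)$. Then
$u_k\to U(\xi,\xi)$, so $\psi_{u_k}(\xi,1)\to0$. The capacities around
$\xi_k$ and $\xi$ agree below the level $u_k$. Therefore
\begin{equation}
\label{tail}
\psi_{u_k}(\xi_k,1)=\psi_0(\xi_k,1)-\psi_0(\xi,1)+\psi_{u_k}(\xi,1),
\end{equation}
and this tends to $0$. Since
$\psi_s(\cdot,\lambda)\le\max\{1,\lambda\}\psi_s(\cdot,1)$, we get
$h_s(\xi_k,\lambda)\to h_s(\xi,\lambda)$ for all $s$ and $\lambda$. So the
corresponding laws converge weakly. The function
$\tau\mapsto q_{\eta,s}(t-\tau)\one_{\{\tau<t\}}$ is lower semicontinuous,
and Fatou's lemma gives $\liminf_kp(t,\xi_k,\eta)\ge p(t,\xi,\eta)$. The
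total masses converge by Theorem \ref{kernel} (iv), because $P_t\one(\xi)$
is continuous in $t$. Hence $p(t,\xi_k,\cdot)\to p(t,\xi,\cdot)$ in $L^1$,
which gives (a).

Identity (\ref{tail}) also holds with $U_s\one$ in place of
$\psi_s(\cdot,1)$. If $G_0$ is finite and continuous on $X_0$, it follows
that $\psi_{u_k}(\xi_k,1)\le U_{u_k}\one(\xi_k)\to0$. Then (\ref{tail})
gives (c).

(iii) A point outside the support is not regular. Let
$\xi\in\mathop{\rm supp}m$ and $s<U(\xi,\xi)$. Almost everywhere on
$B(\xi,s)$, the function $U_s\one$ equals
$$
G(s):=\alpha-\int_0^sm(B(\xi,r))\,dr .
$$
The function $G_0$ is bounded, by the argument of Lemma \ref{proper}. So
Lemma \ref{bounded} gives
$$
c_s(\xi,\lambda)=\frac{\lambda\,m(B(\xi,s))}{1+\lambda G(s)},\qquad
h_s(\xi,\lambda)=\frac{1+\lambda(\alpha-G_0(\xi))}{1+\lambda G(s)} .
$$
Thus $\xi$ is regular exactly when $G_0(\xi)=\alpha$, and then $q_{\xi,s}$
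is exponential with mean $G(s)$. The integrand in (\ref{new}) becomes
$tG(s)^{-2}e^{-t/G(s)}$. On $[w_{n-1},w_n]$ the function $G$ goes from
$G_n(\xi)$ to $G_{n+1}(\xi)$ with slope $-m(C^n(\xi))$. This interval
therefore contributes the $n$-th term of (\ref{old}).
\end{proof}

\begin{remark}
For the exit measure, $G_0$ equals a constant $\alpha$ precisely at the
points called regular in \cite{DMS}. These points have full measure and lie
in the support \cite[Sections 3.2 and 3.4]{DMS}. So the two notions of
regularity agree, and Theorem \ref{tree} recovers
\cite[Theorem 6.1]{DMS}, with the strong Feller property.
\end{remark}

\noindent{\bf Example.} On the binary tree with $w_n=n+1$, let $m$ be the
law of independent tosses of a coin with bias $\beta\in(1/2,1)$. It is
singular with respect to the exit measure. Since $m(C^n(\xi))\le\beta^n$,
the function $G_0$ is continuous. Testing with constant densities on the
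cylinders gives $c_s(\xi,\infty)\ge1-\beta$. So every point is regular, and
(\ref{new}) is a strong Feller kernel on the whole boundary.

\section{Infinite Ultrametric Matrices}
\label{secmat}

In this section $X=I$ is countable, $m$ is the counting measure, and the
entries $U_{ij}$ are finite. Each row of $U$ is bounded, because
$U_{ij}\le U_{ii}$.

\subsection{Potential Matrices}

Condition $(S)$ now means that
\begin{equation}
\label{S}
U_{ii}>0\quad\hbox{and}\quad U_{ij}<\max\{U_{ii},U_{jj}\}\quad
\hbox{for all }i\hbox{ and all }j\ne i .
\end{equation}
The second part is hypothesis $(H1)$ of \cite{DMS}. Indeed, if (\ref{S})
fails, then $U$ has a zero column or two equal columns, and $\delta_i$ or
$\delta_i-\delta_j$ contradicts $(S)$. If (\ref{S}) holds, then
$\bigcap_{s<U_{ii}}B(i,s)$ is the disjoint union of $\{i\}$ and of balls of
level $U_{ii}$, which gives $(S)$.

A standard substochastic transition function acts on row vectors as a
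strongly continuous semigroup of positive contractions of $\ell^1$. So
Theorem \ref{char} reads as follows.

\begin{corollary}
\label{potmat}
A countable ultrametric matrix $U$ is the potential
$\int_0^\infty P(t)\,dt$ of a standard substochastic transition function if
and only if (\ref{S}) holds and there is a probability vector $\nu$ such
that $(U\nu)_i\to\infty$ along every infinite ball.
\end{corollary}

If the entries of $U$ are bounded away from zero, then $I$ is itself a
ball, and the last condition is simply $U\nu\to\infty$.

\subsection{The Inverse Matrix}

Let $A$ be an ultrametric matrix. The {\it capacity} of a set $K$ for $A$
is the supremum of $1/\langle\nu,A\nu\rangle$ over the finitely supported
probability vectors $\nu$ on $K$. The empty set has capacity zero.

\begin{lemma}
\label{equil}
Let $A$ be a finite ultrametric matrix satisfying (\ref{S}), and let
$C_j(s)$ be the capacity of $\{k:A_{jk}>s\}$ for $(A-s)^+$. Then $A$ is
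positive definite, and $e=A^{-1}\one$ is given by
$$
e_j=\frac1{A_{jj}}\exp\Big(-\int_0^{A_{jj}}
\Big[C_j(s)-\frac1{A_{jj}-s}\Big]ds\Big).
$$
The integrand is nonnegative, and $\sum_je_j$ is the capacity of the whole
index set.
\end{lemma}

\begin{proof}
Positive definiteness follows from (\ref{layer}) and $(S)$. For the same
reason, $A-r$ is positive definite on $B(j,r)$ when $r<A_{jj}$. If $r$ is
close to $A_{jj}$, then $B(j,r)=\{k:A_{jk}=A_{jj}\}$, and on this set
$(A-r)^{-1}\one=\delta_j/(A_{jj}-r)$. Now let $\lambda\to\infty$ in
$$
\lambda h_0(j,\lambda)=\lambda h_r(j,\lambda)
\exp\Big(-\int_0^rc_s(j,\lambda)\,ds\Big).
$$
We have $c_s(j,\lambda)\uparrow C_j(s)$, so Lemma \ref{bounded} gives
$e_j=(A_{jj}-r)^{-1}\exp(-\int_0^rC_j(s)\,ds)$. Letting $r\uparrow A_{jj}$
yields the formula. The integrand is nonnegative, as we see by taking
$\nu=\delta_j$. Since $e\ge0$, the last assertion follows from the
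Cauchy--Schwarz inequality.
\end{proof}

Assume (\ref{S}). Add a point $\partial$ with $U_{\partial j}=0$ for all
$j$. For $i\in I$ we move the root to $i$, by setting
$$
I_i=(I\cup\{\partial\})\setminus\{i\},\qquad
U^i_{jk}=U_{ii}-U_{ij}-U_{ik}+U_{jk}\quad(j,k\in I_i).
$$
The matrix $U^i$ is nonnegative and ultrametric. Indeed, its ultrametric
inequality is
$U_{jk}+U_{il}\ge\min\{U_{jl}+U_{ik},\,U_{lk}+U_{ij}\}$. If $U_{jl}$ is the
largest of the four numbers on the right, then $U_{jk}\ge U_{lk}$ and
$U_{il}\ge U_{ij}$, and the other cases are symmetric. Put
$d_{jk}=U_{jj}+U_{kk}-2U_{jk}$, which is positive for $j\ne k$. We have
$U^i_{jj}=d_{ij}$ and $U^i_{jj}+U^i_{kk}-2U^i_{jk}=d_{jk}$, so $U^i$ also
satisfies (\ref{S}).

Let $\kappa_i$ be the capacity of $I_i$ for $U^i$. Let $C_{ij}(s)$ be the
capacity of $\{k\in I_i:U^i_{jk}>s\}$ for $(U^i-s)^+$, and define
$$
J_{ij}=\frac1{d_{ij}}\exp\Big(-\int_0^{d_{ij}}
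\Big[C_{ij}(s)-\frac1{d_{ij}-s}\Big]ds\Big),\qquad j\in I_i .
$$
We say that $U$ {\it has an inverse} if there is a real matrix $Q$ with
$QU=-\II$, all the series in this product being absolutely convergent.

\begin{theorem}
\label{inverse}
A countable ultrametric matrix $U$ has an inverse if and only if (\ref{S})
holds and
\begin{equation}
\label{cons}
\sum_{j\in I_i}J_{ij}=\kappa_i<\infty\quad\hbox{for every }i\in I .
\end{equation}
In that case $Q$ is unique. It is the symmetric $q$-matrix given by
$Q_{ii}=-\kappa_i$ and $Q_{ij}=J_{ij}$ for $j\ne i$, and
$QU=UQ=-\II$.
\end{theorem}

\begin{proof}
A matrix with an inverse has no zero column and no two equal columns, so we
may assume (\ref{S}). Let $F\ni i$ be a finite subset of $I$. We use a
superscript $F$ for the quantities built from the restriction $U_F$ of $U$
to $F\times F$. By Lemma \ref{equil}, the vector $(J^F_{ij}:j\in F_i)$ has
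total mass $\kappa^F_i$, and its $U^i$-potential equals $1$ on $F_i$. For
$\sigma=\kappa_i^F\delta_i-\sum_jJ^F_{ij}\delta_j$ this says that
$(U\sigma)_i-(U\sigma)_k=1$ for all $k\in F_i$. Since
$(U\sigma)_\partial=0$, we get $U\sigma=\delta_i$ on $F$. That is,
\begin{equation}
\label{fin}
(U_F^{-1})_{ii}=\kappa^F_i,\qquad(U_F^{-1})_{ij}=-J^F_{ij}\ \ (j\ne i),
\qquad\sum_{j\in F}(U_F^{-1})_{ij}=J^F_{i\partial}.
\end{equation}
As $F\uparrow I$ the capacities increase to their values on $I$. Hence
$\kappa^F_i\uparrow\kappa_i$ and, by monotone convergence,
$J^F_{ij}\downarrow J_{ij}$. In particular $J$ is symmetric on $I$.

Assume (\ref{cons}). By Scheff\'e's lemma, the $i$-th row of $U_F^{-1}$,
extended by zero, converges in $\ell^1$ to the $i$-th row of $-Q$. The
columns of $U$ are bounded, so $QU=-\II$. By symmetry $UQ=-\II$. The $i$-th
row of $Q$ has sum $-J_{i\partial}\le0$, so $Q$ is a $q$-matrix.

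Conversely, let $QU=-\II$ and let $\nu$ be the $i$-th row of $-Q$. For
$j\notin F$ and $k\in F$ put
$H_{jk}=J^{F\cup\{j\}}_{jk}/\kappa_j^{F\cup\{j\}}$. By (\ref{fin}),
$$
H_{jk}\ge0,\qquad\sum_{k\in F}H_{jk}\le1,\qquad
U_{jl}=\sum_{k\in F}H_{jk}U_{kl}\quad(l\in F).
$$
In particular $H_{jk}\le U_{jk}/U_{kk}$. Substituting in
$\sum_j\nu_jU_{jl}=\delta_{il}$ we obtain
\begin{equation}
\label{sweep}
(U_F^{-1})_{ik}=\nu_k+\sum_{j\notin F}\nu_jH_{jk},\qquad k\in F .
\end{equation}
The last sum tends to $0$ as $F\uparrow I$, because
$\sum_j|\nu_j|U_{jk}<\infty$. Thus $\nu_i=\kappa_i<\infty$ and
$\nu_k=-J_{ik}$ for $k\ne i$, which proves uniqueness. By Fatou's lemma
$\nu\in\ell^1$. Summing (\ref{sweep}) over $k\in F$ gives
$|J^F_{i\partial}-\sum_{k\in F}\nu_k|\le\sum_{j\notin F}|\nu_j|$, and in
the limit this is (\ref{cons}).
\end{proof}

\subsection{The Exact Form of Hypothesis $(H4)$}

Besides $(H1)$, it is assumed in \cite{DMS} that the values of $U$ are
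positive and have no finite accumulation point $(H2)$, and that each level
has finitely many balls $(H3)$. Then $U$ is the restriction to $I$ of a
tree matrix on a minimal locally finite tree $\widetilde I$
\cite[Section 5.1]{DMS}. Join $\partial$ to the root by an edge of length
$w_0$, and give length $\Delta_n$ to the edges between generations $n-1$
and $n$. Hypothesis $(H4)$ asks that the random walk with these edge
resistances reach $I\cup\{\partial\}$ almost surely, from every site.

For a site $a$, let $U^a_{kl}$ be the length of the common part of the
geodesics from $a$ to $k$ and from $a$ to $l$. For $a\in I$ this agrees
with the earlier definition. For a neighbor $b$ of $a$, let $I(a,b)$ be the
set of points of $I\cup\{\partial\}$ whose geodesic from $a$ goes through
$b$. It is nonempty, by minimality of the tree. Its capacity $\gamma(a,b)$
for $U^a$ is positive, and it is at most the reciprocal of the length of
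the edge $(a,b)$.

The {\it capacity walk} from $i\in I$ is defined as follows. It never goes
back along an edge. From a site $a$, it moves to one of the other neighbors
$b$ with probability proportional to $\gamma(a,b)$. It stops when it
reaches $I_i$.

\begin{theorem}
\label{walk}
Assume $(H1)$--$(H3)$. Then $U$ has an inverse if and only if, for every
$i\in I$, the capacity walk from $i$ stops almost surely. In that case
$\kappa_i=\sum_b\gamma(i,b)$ and
$$
Q_{ij}=\kappa_i\,\PP_i\{\hbox{the capacity walk stops at }j\},\qquad
j\ne i .
$$
In particular, $Q_{ij}>0$ exactly when the geodesic from $i$ to $j$
contains no other point of $I$.
\end{theorem}

\begin{proof}
Let $F\ni i$ be finite and put $e_l=J^F_{il}$ for $l\in F_i$. For a site
$a$ let $v(a)=\sum_lU^i_{al}e_l$, so that $v(i)=0$ and $v=1$ on $F_i$.
Consider an edge $(a,b)$ pointing away from $i$. For $k\in I(a,b)\cap F_i$
we have
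$$
1=v(k)=v(a)+\sum_{l\in I(a,b)\cap F_i}U^a_{kl}\,e_l .
$$
By Lemma \ref{equil}, the mass of $e$ on $I(a,b)$ is
$(1-v(a))\gamma^F(a,b)$, where $\gamma^F(a,b)$ is the capacity of
$I(a,b)\cap F_i$. So no mass lies beyond a point of $F_i$, and at any other
site the mass splits in proportion to $\gamma^F(a,\cdot)$. Thus
$\kappa_i^F=\sum_b\gamma^F(i,b)$. If the geodesic from $i$ to $j$ meets $F$
in its interior, then $J^F_{ij}=0$. Otherwise $J^F_{ij}/\kappa^F_i$ is the
product of the proportions along this geodesic.

Only finitely many edges enter these expressions, so we may let
$F\uparrow I$. We obtain $\kappa_i=\sum_b\gamma(i,b)<\infty$ and
$J_{ij}=\kappa_i\,\PP_i\{\hbox{the walk stops at }j\}$ for $j\in I_i$. Now
apply Theorem \ref{inverse}.
\end{proof}

\noindent{\bf Example.} Take the binary tree with edges of length one. To
each site of generation $n$ attach a path with $L_n\ge1$ edges of length
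one, and let $I$ be the set of free ends of these paths. Let $U$ be the
restriction to $I$ of the tree matrix with $w_n=n+1$. It satisfies
$(H1)$--$(H3)$. We claim that
\begin{align*}
U\hbox{ has an inverse}\quad&\Longleftrightarrow\quad
\sum_n\frac1{L_n}=\infty\ \hbox{ or }\ \sum_n\frac{2^n}{L_n}<\infty,\\
U\hbox{ is a potential matrix}\quad&\Longleftrightarrow\quad
\sum_n\frac{2^n}{L_n}<\infty .
\end{align*}

Let $x_n$ be the sum of $\gamma$ over the three edges that leave a binary
site of generation $n$ away from the root. Computing capacities in series
and in parallel, first for finite subsets of $I$, we get
$$
x_n=\frac1{L_n}+\frac{2x_{n+1}}{1+x_{n+1}},\qquad
x_n\le\min\Big\{3,\ \sum_{k\ge n}\frac{2^{k-n}}{L_k}\Big\}.
$$
A capacity walk moving away from the root enters the attached path at
generation $n$ with probability $1/(L_nx_n)<1$. So $U$ has an inverse if
and only if $\sum_n1/(L_nx_n)=\infty$. The bound $x_n\le3$ gives divergence
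when $\sum1/L_n=\infty$. If $a_n=2^n/L_n$ is summable, the other bound
gives $1/(L_nx_n)\ge a_n/\sum_{k\ge n}a_k$, and this series diverges by
Dini's theorem.

Suppose now that $\sum a_n=\infty$. We show that $x_n\ge1$ for all $n$. The
recursion gives $1/x_{n+1}-1\ge2(1/x_n-1)$. If some $x_n<1$, it follows
that $\sum x_k<\infty$. Iterating the recursion then gives
$$
x_n\ge\sum_{k\ge n}\frac{2^{k-n}}{L_k}\prod_{l=n+1}^k\frac1{1+x_l}=\infty,
$$
which is impossible. So $\sum1/(L_nx_n)\le\sum1/L_n$, and the first
equivalence is proved.

For the second one we use Corollary \ref{potmat}. Let $\nu$ be a
probability vector, and let $v_j$ be the binary site to which $j\in I$ is
attached. If $|v_i|=n$, then
$$
(U\nu)_i=L_n\nu_i+\sum_j(1+|v_i\land v_j|)\nu_j .
$$
The average of the last sum over generation $n$ is at most $2$. If
$U\nu\to\infty$, generation $n$ therefore has $\nu$-mass at least $a_n$ for
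large $n$, so $\sum a_n<\infty$. Conversely, if $\sum a_n<\infty$, choose
$b_n\to\infty$ with $\sum a_nb_n<\infty$, and take $\nu_i$ proportional to
$b_n/L_n$.

Finally, $(H4)$ fails whenever $\sum1/L_n<\infty$. Observe the random walk
on the binary sites only, starting from generation $N$. It reaches the root
with probability at most $2^{-N}$. Before that, its expected number of
visits to generation $n$ is at most $3\min\{1,2^{n-N}\}$. Each such visit
leads to $I$ with probability at most $1/L_n$. So the probability of
reaching $I\cup\{\partial\}$ tends to $0$ as $N\to\infty$.

Thus for $L_n=3^n$ the matrix has an inverse, and is even a potential,
although $(H4)$ fails. For $L_n=2^n$ it satisfies $(H1)$--$(H3)$ and has no
inverse. For $L_n=1$ it has an inverse but is not a potential.

\end{document}
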